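# Orthonormal Lax pairs informed neural networks with optimal long-time error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lax pairs informed neural networks (LPNNs) of Pu and Chen train a potential together with a spectral function. Their Lax residual vanishes for every potential when the spectral function is zero, so it cannot bound the error. We introduce O-LPNN, which learns an orthonormal family of spectral functions and uses neither the nonlinear equation nor the zero curvature equation. For every flow of the Korteweg–de Vries (KdV) and defocusing nonlinear Schrödinger (NLS) hierarchies, and all smooth periodic data, we prove that the root mean square error on $[0,T]$ is at most $C(1+T)(\sqrt{\text{loss}}+\tau_N)$. Here $\tau_N$ decays faster than any power of the number of spectral functions, and $C$ depends on neither that number nor $T$. The loss also controls the spectral parameters and spectral functions. The factor $T$ is optimal. For the KdV, NLS and modified KdV equations, the standard physics-informed loss and LPNN-v2 require a factor of at least $T^2$. All results are analytical.

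*Key words:* Lax pairs informed neural networks; integrable systems; a posteriori error bounds; isospectral tori

## 1. Introduction

A physics-informed neural network (PINN) solves a differential equation by minimizing its mean square residual [2]. For integrable equations more structure can be placed in the loss, such as conservation laws [4]. The basic structure is the Lax pair [3],
$$L_u\psi=\lambda\psi,\qquad \psi_t=A(u,\lambda)\psi, \tag{1.1}$$
a linear system whose compatibility condition is the nonlinear equation for $u$.

Pu and Chen [1] proposed training on (1.1). Their LPNN-v1 adds the residual of (1.1) to a data loss for $u$, and LPNN-v2 also adds the compatibility residual. They report faster training for the first model and higher accuracy for the second. The method was later combined with Darboux transformations [5] and is reviewed in [6]. To our knowledge, no error bound has been proved for it.

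Error bounds are known for PINNs. Bai, Koley, Mishra and Molinaro [7] treat KdV on an interval, with a constant exponential in $T$. NLS and generalized KdV equations on the line are treated by dispersive estimates in [8, 9], and the effect of integral constraints is studied in [10]. None of these analyses concerns a Lax residual.

The closest precedent for our result is in geometric integration. Conservative schemes have linear rather than quadratic error growth along solitary waves [11, 12], and symplectic schemes behave similarly near Diophantine tori of finite-dimensional integrable systems [13]. We borrow the principle that controlling the actions prevents frequency drift. We also borrow orthonormalized network outputs [14], the Hoffman–Wielandt matching argument [15], and the $2\times2$ reduction at a spectral gap [16]. The new step is to control both actions and angles of a general periodic solution by plain $L^2$ residuals of (1.1).

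We prove the following.

**1.** The O-LPNN loss bounds the errors of the solution, the spectral parameters and the spectral functions, with growth at most linear in time (Theorem 1). The bound for the solution needs no smallness of the data or of the loss. For KdV and NLS, the loss involves one space derivative of the learned potential and no time derivative of it.

**2.** Networks of polynomial size attain a superpolynomially small loss, and linear growth is optimal (Theorem 2).

**3.** LPNN-v1 admits no error bound. PINN and LPNN-v2 admit none better than quadratic in time. For KdV this remains true if any fixed finite list of its conservation laws is imposed exactly (Section 3.3).

Section 2 defines the model, Section 3 contains the proofs, and Section 4 discusses their scope.

## 2. Methodology

Potentials have period $\pi$ and spectral functions have period $2\pi$. Other periods follow by scaling. All function spaces are regarded as real Hilbert spaces, with
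$$\langle f,g\rangle=\operatorname{Re}\frac1{2\pi}\int_0^{2\pi}f\bar g\,dx,\qquad \|f\|^2=\langle f,f\rangle .$$
For $v=\sum\hat v_ne^{2inx}$ put $P_{>N}v=\sum_{|n|>N}\hat v_ne^{2inx}$. We consider two families of Lax pairs.

**(H) The KdV hierarchy.** Here $v$ and $\psi$ are real, and
$$L_v\psi=-\psi_{xx}-v\psi,\qquad A(v,\lambda)\psi=a\psi_x+b\psi,\qquad b=-a_x/2 .$$

**(Z) The defocusing NLS hierarchy.** Here $v$ and $\psi$ are complex, and
$$L_v\psi=-i\psi_x+v\bar\psi,\qquad A(v,\lambda)\psi=ia\psi+b\bar\psi .$$
This is the self-adjoint Zakharov–Shabat matrix pair restricted to vectors $(\psi,\bar\psi)^T$.

In both cases $a$ and $b$ are polynomials in $\lambda$, $v$, $\bar v$ and their $x$-derivatives. Let $m\ge1$ bound the total number of derivatives in each monomial. If $A=\sum_rA_r(v)\lambda^r$, then $B_v=\sum_rA_r(v)L_v^r$ is skew-symmetric, and the nonlinear equation is $\partial_tL_u=[B_u,L_u]$; see [17]. Explicit examples are in Section 3.3.

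Write $V_\delta=L_{v+\delta}-L_v$, so that $|V_\delta\psi|=|\delta||\psi|$ pointwise. Put $[v]=\hat v_0$ in (H) and $[v]=0$ in (Z).

The eigenvalues $\lambda_j(v)$ are listed in nondecreasing order with multiplicity, continuously in $v$. The gap lengths are $\gamma_n=\lambda_{2n}-\lambda_{2n-1}$. We use these conventions.

| | Indices | Eigenvalues at $v=0$ | $J_N$ | $I_N$ |
|---|---|---|---|---|
| (H) | $j\ge0,\ n\ge1$ | $\lambda_0=0,\ \lambda_{2n-1}=\lambda_{2n}=n^2$ | $\{0,\dots,2N\}$ | $(-\infty,(N+\frac12)^2]$ |
| (Z) | $j,n\in\mathbb Z$ | $\lambda_{2n-1}=\lambda_{2n}=n$ | $\{-2N-1,\dots,2N\}$ | $[-N-\frac12,N+\frac12]$ |

Fix smooth initial data $u_0$ and a number $M>0$. An output $(v,\psi_j,\mu_j)_{j\in J_N}$ is *admissible* if:

- $v\in C([0,T];H^m)$ and $\|v(t)\|_{H^m}\le M$;
- the $\psi_j$ are $C^2$ in $(x,t)$ and orthonormal at each time;
- the constants $\mu_j$ are nondecreasing in $j$ and lie in $I_N$.

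These conditions can be built into the last layer. From smooth periodic raw outputs $\tilde v,\tilde\psi_j$ with invertible Gram matrix $\Gamma(t)=(\langle\tilde\psi_j,\tilde\psi_k\rangle)$, set
$$v=\frac{\tilde v}{\max(1,\|\tilde v(t)\|_{H^m}/M)},\qquad \psi=\Gamma^{-1/2}\tilde\psi . \tag{2.1}$$

The Lax residuals are
$$R_j=(L_v-\mu_j)\psi_j,\qquad S_j=\partial_t\psi_j-A(v,\mu_j)\psi_j .$$
With $\nu_j=1+|j|$, define
$$\rho(t)^2=\sum_{j\in J_N}\big(\|R_j\|^2+\nu_j^{-4}\|S_j\|^2\big)+\|P_{>N}v\|^2,\qquad \rho_*^2=\sum_{j\in J_N}\|(L_{u_0}-\mu_j)\psi_j(0)\|^2 .$$
The loss, and the error relative to the exact solution $u$, are
$$\mathcal L_N=\rho_*^2+\frac1T\int_0^T\rho^2\,dt,\qquad \operatorname{Err}^2=\frac1T\int_0^T\|v-u\|^2\,dt . \tag{2.2}$$
Omitting the weights $\nu_j^{-4}$ increases the loss, so the error bounds below also hold without them.

> **Algorithm (O-LPNN).**
> **Step 1.** Choose $N$, $M$ and a periodic network for $\tilde v$ and the $\tilde\psi_j$.
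> **Step 2.** Apply (2.1). Clip the trainable numbers $\mu_j$ to $I_N$ and sort them.
> **Step 3.** Form the residuals and minimize $\mathcal L_N$.

## 3. Error Analysis

### 3.1 Linear error growth of O-LPNN

Write $\lambda_j=\lambda_j(u_0)$ and $\gamma_n=\gamma_n(u_0)$. Let $U^t$ be the exact flow, and put
$$\mathcal T=\{p:\lambda_j(p)=\lambda_j\text{ for all }j\},\qquad \tau_N=\sup_{p\in\mathcal T}\|P_{>N}p\| .$$
Let $X$ be the space of $L^2$ potentials with $[v]=0$. In (H), isospectral potentials have the same mean, and subtracting it only shifts the spectrum. We use three published results.

**(F1) Gap coordinates** ([18–20] for (H), [21, 22] for (Z)). There is a real analytic diffeomorphism $G$ from $X$ onto complex $\ell^2$ with $|G_n(v)|=\gamma_n(v)$. Two elements of $X$ are isospectral exactly when their gap lengths agree.

**(F2) Birkhoff coordinates** [23, 24]. There is a real analytic diffeomorphism $v\mapsto(z_n)$ from $X$ onto a weighted $\ell^2$ space. For each integer $s\ge0$, it restricts to a diffeomorphism from $X\cap H^s$ onto the space with additional weight $(1+|n|)^s$. Isospectral sets are the tori on which all $|z_n|$ are fixed. Each flow of the hierarchy acts by $z_n\mapsto e^{i\omega_nt}z_n$, where $\omega_n$ depends only on the torus and, in (H), the mean.

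**(F3) Gap decay** [16]. For a smooth potential, $\gamma_n=O(|n|^{-s})$ for every $s$.

By (F2), $\mathcal T$ is compact in every $H^s$, so $\tau_N\le C_sN^{-s}$ for every $s$. A locally Lipschitz map is Lipschitz on compact sets, and the flow is an isometry of each torus in the coordinates $z_n$. Hence
$$C^{-1}\|p-p'\|\le\|U^tp-U^tp'\|\le C\|p-p'\|\qquad(p,p'\in\mathcal T,\ t\in\mathbb R). \tag{3.1}$$

**Theorem 1.** *Fix an equation in either hierarchy, smooth data $u_0$, and $M>0$. There are $C$ and $N_0$ such that the following holds for all $N\ge N_0$, all $T>0$ and every admissible output. With $\eta(t)=\rho(t)+\rho_*+\tau_N$,*
$$\|v(t)-u(t)\|\le C\Big(\eta(t)+\int_0^t\eta(s)\,ds\Big),\qquad 0\le t\le T. \tag{3.2}$$
*In particular,*
$$\operatorname{Err}\le C(1+T)\big(\sqrt{\mathcal L_N}+\tau_N\big). \tag{3.3}$$
*If $\rho_*<1/4$, then also*
$$\sum_{j\in J_N}|\mu_j-\lambda_j|^2\le\rho_*^2,\qquad \operatorname{dist}(v(t),\mathcal T)\le C\eta(t), \tag{3.4}$$
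$$\operatorname{dist}\big(\psi_j(t),\ker(L_{u(t)}-\lambda_j)\big)\le C\Delta_j^{-1}\big(\|v(t)-u(t)\|+\eta(t)\big), \tag{3.5}$$
*where $\Delta_j$ is the distance from $\lambda_j$ to the nearest different eigenvalue.*

The spatial residuals keep $v(t)$ near $\mathcal T$ (Lemma 4). The temporal residuals control its motion over short intervals (Lemmas 5 and 6). By (3.1), the short-time errors then add up without amplification.

Let $\mathcal B$ be a closed $H^1$ ball, centered at zero, that contains $\mathcal T$ and all admissible $v(t)$. It is compact in $L^\infty$ and in $L^2$. Lemmas 1–3 hold on any such ball, with constants depending on its radius. Let $\Pi_n$ be the orthogonal projection onto the two-dimensional eigenspace of $L_0$ for the eigenvalue $\lambda_{2n}(0)$.

**Lemma 1.** *Let $v\in\mathcal B$, $\mu\in\mathbb R$, $\|\psi\|=1$ and $R=(L_v-\mu)\psi$.*

*(a) $\|\psi\|_\infty\le C(1+\|R\|)$.*

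*(b) Let $|n|$ be large and $j\in\{2n-1,2n\}$. Then $|\lambda_j(v)-n^2|\le C$ in (H), and $|\lambda_j(v)-n|\le1/8$ in (Z). If $|\mu-\lambda_j(w)|\le1/4$ for some $w\in\mathcal B$, then*
$$\|\psi-\Pi_n\psi\|\le C(|n|^{-1}+\|R\|).$$

*(c) There is $c>0$ such that $\|R\|+|\mu-\lambda_0(v)|\le c$ implies $\min|\psi|\ge c$ and $\|\psi\|_{H^1}\le C$.*

*Proof.* We have $\|(L_0-\mu)\psi\|\le\|R\|+\|v\|_\infty$. The sums $\sum_k(1+|k^2-\mu|)^{-2}$ and $\sum_k(1+|k-\mu|)^{-2}$ are bounded uniformly in $\mu$. Cauchy–Schwarz in the Fourier series gives (a).

For (b) in (H), the min–max principle locates the eigenvalues. All other eigenvalues of $L_0$ are then at distance at least $n$ from $\mu$, which gives the projection bound.

In (Z), put $\chi=\psi-v\bar\psi/(2\mu)$. The equation for $\psi$ and its conjugate give
$$(L_0-\mu)\chi=R+\frac{iv_x\bar\psi+v\bar R-|v|^2\psi}{2\mu}.$$
For $|\mu|\ge1$, part (a) yields
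$$\|(L_0-\mu)\chi\|\le C(\|R\|+|\mu|^{-1}),\qquad \|\chi-\psi\|\le C|\mu|^{-1}.$$
Taking $R=0$ shows that eigenvalues of large modulus lie within $1/8$ of an integer. Continuity of $\lambda_j(sv)$ for $0\le s\le1$ identifies that integer as $n$. Finally, $|\mu-n|\le3/8$, so every other integer is at distance at least $5/8$ from $\mu$. The projection bound follows.

In (c), $\mu$ is bounded, so the equation bounds $\psi$ in $H^1$. If the lower bound failed, compactness would give a normalized eigenfunction for some $\lambda_0(w)$, $w\in\mathcal B$, with a zero. In (H) this contradicts positivity of the ground state. In (Z) it contradicts uniqueness for a first-order linear ODE. ∎

**Lemma 2.** *Let $N$ be large and $w\in\mathcal B$. Let $(\psi_j)_{j\in J_N}$ be orthonormal, and let $\mu_j\in I_N$ be nondecreasing. If $\sigma^2:=\sum_j\|(L_w-\mu_j)\psi_j\|^2<1/16$, then $\sum_j|\mu_j-\lambda_j(w)|^2\le\sigma^2$.*

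*Proof.* Take an orthonormal eigenbasis $(g_k)$ of $L_w$ and put $Q_{jk}=\langle\psi_j,g_k\rangle^2$. Then
$$\sigma^2=\sum_{j\in J_N}\sum_kQ_{jk}|\mu_j-\lambda_k(w)|^2 .$$
By Lemma 1(b), $|\mu_j-\lambda_k(w)|\ge1/4$ for $k\notin J_N$.

The matrix $(Q_{jk})_{j,k\in J_N}$ has row and column sums at most one. Complete it to a doubly stochastic matrix by adding nonnegative entries. Their total is $\sum_{j\in J_N,\,k\notin J_N}Q_{jk}$. For the cost $\min(1/16,|\mu_j-\lambda_k(w)|^2)$, the completed matrix therefore has total cost at most $\sigma^2$.

By the Birkhoff–von Neumann theorem, so does some permutation. Since $\sigma^2<1/16$, none of its costs is truncated. The increasing matching minimizes the sum of squared differences, which proves the claim. ∎

**Lemma 3.** *(a) Let $(\psi_j)$ and $(f_k)$ be orthonormal pairs, all four functions lying within distance $e$ of $\operatorname{Ran}\Pi_n$, with $\|f_k\|_\infty\le C$. For a potential $\delta$, put*
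$$K_n^2=\sum_{j,k}\langle V_\delta\psi_j,f_k\rangle^2,\qquad \beta_n^2=2\big(|\hat\delta_n|^2+[\delta]^2\big).$$
*Then $|K_n-\beta_n|\le Ce\|\delta\|$.*

*(b) Let $v,p\in\mathcal B$ and $\delta=v-p$. For large $|n|$ and $j\in\{2n-1,2n\}$,*
$$|\lambda_j(v)-\lambda_j(p)+[\delta]|\le C\big(|\hat\delta_n|+|n|^{-1}\|\delta\|\big). \tag{3.6}$$

*Proof.* (a) We may assume $e\le1$. Replacing the four functions by their projections changes each matrix entry by at most $Ce\|\delta\|$, because $f_k$ and $\Pi_n\psi_j$ are bounded in $L^\infty$. The projected pairs have Gram matrices $I+O(e^2)$. By polar decomposition, each is within $Ce$ of an orthonormal basis of $\operatorname{Ran}\Pi_n$.

So, up to an error $Ce\|\delta\|$, $K_n$ is the Frobenius norm of $\Pi_nV_\delta\Pi_n$. In the Fourier basis this symmetric $2\times2$ matrix is seen to have eigenvalues $-[\delta]\pm|\hat\delta_n|$. Its Frobenius norm is thus $\beta_n$.

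(b) Since $\lambda_j(v-[\delta])=\lambda_j(v)+[\delta]$, we may assume $[\delta]=0$ after enlarging the ball. Let $g_j$ and $f_k$, with $j,k\in\{2n-1,2n\}$, be orthonormal eigenfunctions of $L_v$ and $L_p$. Then
$$\langle V_\delta g_j,f_k\rangle=(\lambda_j(v)-\lambda_k(p))\langle g_j,f_k\rangle .$$
By Lemma 1(b), the matrix $(\langle g_j,f_k\rangle)$ is within $C/|n|$ of an orthogonal matrix. Hence both diagonal entries, or both off-diagonal entries, have modulus at least $1/2$. The increasing matching is optimal, so $\sum_j|\lambda_j(v)-\lambda_j(p)|^2\le4K_n^2$. Now apply (a) with $e=C/|n|$. ∎

If $\rho_*\ge1/4$, then (3.2) is immediate, because $\|v-u\|$ is bounded. **From now on assume $\rho_*<1/4$.** Lemma 2 with $w=u_0$ proves the first inequality in (3.4). The next two lemmas concern a fixed time.

**Lemma 4.** *For large $N$, $\operatorname{dist}(v,\mathcal T)\le C\eta$. If $\rho<1/4$, then for every $p\in\mathcal T$, with $\delta=v-p$,*
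$$\sqrt N\,|[\delta]|\le C(\|\delta\|+\eta). \tag{3.7}$$

*Proof.* The first claim is trivial if $\rho\ge1/4$. Otherwise Lemma 2, applied to $v$ and to $u_0$, gives
$$\sum_{j\in J_N}|\lambda_j(v)-\lambda_j|^2\le\eta^2 .$$
Combining this with (3.6), squared and summed over $N/2\le n\le N$, proves (3.7).

The same eigenvalue bound controls the gaps with $|n|\le N$. For $|n|>N$, use (3.6) and $\|P_{>N}\delta\|\le\eta$. This gives
$$\|\gamma(v)-\gamma(u_0)\|_{\ell^2}\le C\big(\eta+N^{-1/2}\|\delta\|\big).$$

Move each coordinate of $G(v-[v])$ to a nearest point of modulus $\gamma_n$. By (F1), the result is $G(p'-[p'])$ for some $p'\in\mathcal T$. The map $G^{-1}$ is Lipschitz on the compact set $\{G(w-[w]):w\in\mathcal B\}$. Therefore
$$\operatorname{dist}(v,\mathcal T)\le|[\delta]|+C\|\gamma(v)-\gamma(u_0)\|_{\ell^2}\le C\big(\eta+N^{-1/2}\|\delta\|\big).$$
Choose $p$ nearest to $v$. For large $N$ the last term is absorbed on the left. ∎

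Individual eigenfunctions are unstable when a gap is nearly closed, so we weight their overlaps by eigenvalue differences. Given $p\in\mathcal T$ and an orthonormal eigenbasis $(f_k)$ of $L_p$, define
$$E^2=\sum_{(j,k)\in\mathcal P}(\lambda_j-\lambda_k)^2\langle\psi_j,f_k\rangle^2,\qquad \mathcal P=\{(0,k):|k|\le k_0\}\cup\bigcup_{n_0\le|n|\le N}\{2n-1,2n\}^2 .$$
In (H) only nonnegative indices occur.

**Lemma 5.** *There are $n_0,k_0\ge1$ and $C$, independent of $N$, $p$ and the eigenbasis, such that $\delta=v-p$ satisfies*
$$\|\delta\|\le C(E+\eta),\qquad E\le C(\|\delta\|+\eta).$$

*Proof.* Both $\|\delta\|$ and $E$ are bounded, the latter because $\sum\gamma_n^2<\infty$. We may therefore assume that $\eta$ is below a fixed small constant.

Put $F^2=\sum_{\mathcal P}\langle V_\delta\psi_j,f_k\rangle^2$. We have the identity
$$\langle V_\delta\psi_j,f_k\rangle=(\lambda_j-\lambda_k)\langle\psi_j,f_k\rangle+\langle R_j+(\mu_j-\lambda_j)\psi_j,f_k\rangle .$$
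Bessel's inequality gives $|E-F|\le\rho+\rho_*$. It suffices to prove both bounds with $F$ in place of $E$.

By Lemma 1, we can apply Lemma 3(a) to each block with $e=C(|n|^{-1}+\|R_{2n-1}\|+\|R_{2n}\|)$. Since $\|\delta\|$ is bounded,
$$\Big(\sum_{n_0\le|n|\le N}|K_n-\beta_n|^2\Big)^{1/2}\le Cn_0^{-1/2}\|\delta\|+C\eta . \tag{3.8}$$
Here $C$ does not depend on $n_0$. Fix $n_0$ so that $Cn_0^{-1/2}\le1/4$.

By (3.7), $\sum\beta_n^2\le C(\|\delta\|+\eta)^2$. The terms with $j=0$ contribute at most $\|V_\delta\psi_0\|^2\le C\|\delta\|^2$ to $F^2$. Together with (3.8), this proves $F\le C(\|\delta\|+\eta)$.

For the other bound, split the Fourier series of $\delta$ into three parts. The modes $|n|>N$ have norm at most $\eta$. By (3.8), the modes $n_0\le|n|\le N$ have norm at most $F+\frac14\|\delta\|+C\eta$.

It remains to treat $|n|<n_0$. Lemmas 2 and 1(c) show that $\psi_0$ is bounded away from zero and bounded in $H^1$. For $|\zeta|=1$, put
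$$h=-\frac{\operatorname{Re}(\zeta e^{2inx})}{\psi_0}\ \text{ in (H)},\qquad h=\frac{\zeta e^{2inx}}{\psi_0}\ \text{ in (Z)}.$$
Then $\langle V_\delta\psi_0,h\rangle=\operatorname{Re}(\bar\zeta\hat\delta_n)$ and $\|h\|_{H^1}\le C(n_0)$. The quadratic form of $L_p$ in (H), or $\|L_ph\|^2$ in (Z), gives $\sum_k\nu_k^2\langle h,f_k\rangle^2\le C\|h\|_{H^1}^2$. Expand $h$ in the basis $(f_k)$ and split the sum at $k_0$ to obtain
$$|\hat\delta_n|\le C(n_0)\big(F+k_0^{-1}\|\delta\|\big).$$
Fix $k_0$ so large that the modes $|n|<n_0$ have norm at most $CF+\frac14\|\delta\|$. Adding the three parts gives $\|\delta\|\le C(F+\eta)+\frac12\|\delta\|$. ∎

**Lemma 6.** *Let $0\le s\le t\le\min(T,s+2)$ and $p\in\mathcal T$. Form $E(s)$ from the $\psi_j(s)$ and an eigenbasis of $L_p$. Then*
$$\|v(t)-U^{t-s}p\|\le C\Big(E(s)+\eta(t)+\int_s^t\eta\Big).$$

*Proof.* Write $p(t)=U^{t-s}p$ and $\delta(t)=v(t)-p(t)$. By the Lax equation, $\partial_tf_k=B_pf_k$ transports the given basis to an orthonormal eigenbasis of $L_{p(t)}$. Use it to define $E(t)$.

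Fix $(j,k)\in\mathcal P$. Put $Z=A(v,\mu_j)-A(p,\mu_j)$ and factor
$$A(p,\mu_j)-B_p=-D(L_p-\mu_j),\qquad D=\sum_rA_r(p)\sum_{l=0}^{r-1}\mu_j^lL_p^{r-1-l}.$$
Taking adjoints and using $B_p^*=-B_p$, we get
$$\frac d{dt}\langle\psi_j,f_k\rangle=\langle S_j,f_k\rangle+\langle Z\psi_j,f_k\rangle-\langle(L_p-\mu_j)\psi_j,D^*f_k\rangle . \tag{3.9}$$
We claim that each term is at most $C\nu_j^q(\|\delta\|+\eta)$ in modulus, where $q$ depends only on the equation. For the first term this follows from the definition of $\rho$.

The set $\mathcal T$ is bounded in every Sobolev space, and $|\mu_j-\lambda_j|\le1/4$. Elliptic regularity gives $\|f_k\|_{H^l}\le C_l\nu_j^l$, and hence $\|D^*f_k\|\le C\nu_j^q$. By Lemma 1(a) and the boundedness of $\|\delta\|$,
$$\|(L_p-\mu_j)\psi_j\|=\|R_j-V_\delta\psi_j\|\le C(\|\delta\|+\eta). \tag{3.10}$$
This bounds the third term.

For the second term, write $\psi_j=g+h$, where $g$ is the spectral projection of $\psi_j$, for $L_p$, onto $[\mu_j-1,\mu_j+1]$. Then $\|g\|_{H^l}\le C_l\nu_j^l$, and (3.10) gives $\|h\|\le C(\|\delta\|+\eta)$.

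Any product of derivatives of $v$, $p$ and their conjugates, of total order at most $m$, is bounded in $L^2$. Indeed, at most one factor has order $m$, and the others are bounded in $L^\infty$. Thus $\|Z^*f_k\|\le C\nu_j^q$, where in (H) we use $a_x=-2b$. This bounds $\langle Zh,f_k\rangle$.

In $\langle Zg,f_k\rangle$, telescope each difference of monomials so that every term contains one factor $\partial_x^l\delta$ or its conjugate. Integrate those $l$ derivatives by parts. The product bound just stated and the bounds for $g$ and $f_k$ give $|\langle Zg,f_k\rangle|\le C\nu_j^q\|\delta\|$. The claim is proved.

By (F3), $\sum_{\mathcal P}(\lambda_j-\lambda_k)^2\nu_j^{2q}$ is bounded independently of $N$. Integrating (3.9) and using Lemma 5,
$$E(t)\le E(s)+C\int_s^t(E+\eta).$$
Apply Gronwall's inequality on this interval of length at most two, and then Lemma 5 again. ∎

*Proof of Theorem 1.* Let $\ell=\lfloor t\rfloor$. For $1\le r\le\ell$, choose $t_r\in[r-1,r]$ with $\eta(t_r)\le\int_{r-1}^r\eta$. Put $t_0=0$, $t_{\ell+1}=t$ and $p_0=u_0$. For $r\ge1$, let $p_r\in\mathcal T$ be nearest to $v(t_r)$. Set $\eta_0=\rho_*$, and $\eta_r=\eta(t_r)$ for $r\ge1$.

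The quantity $E(t_r)$ formed with $p_r$ is at most $C\eta_r$. For $r\ge1$ this follows from Lemmas 4 and 5. For $r=0$, Bessel's inequality gives
$$E(0)^2\le\sum_{j\in J_N}\|(L_{u_0}-\lambda_j)\psi_j(0)\|^2\le4\rho_*^2 .$$
Lemmas 4 and 6 now yield
$$\|p_{r+1}-U^{t_{r+1}-t_r}p_r\|\le C\Big(\eta_r+\eta_{r+1}+\int_{t_r}^{t_{r+1}}\eta\Big).$$
Both potentials on the left lie in $\mathcal T$. By (3.1), their difference can be propagated to time $t$ at the cost of one fixed constant. Hence
$$\|p_{\ell+1}-u(t)\|\le\sum_{r=0}^{\ell}\|U^{t-t_{r+1}}p_{r+1}-U^{t-t_r}p_r\|\le C\Big(\eta(t)+\int_0^t\eta\Big).$$
Lemma 4 then gives (3.2), and Cauchy–Schwarz gives (3.3).

Both parts of (3.4) were proved above. Finally, (3.10) with $p=u(t)$ gives $\|(L_u-\lambda_j)\psi_j\|\le C(\|v-u\|+\eta)$, and the spectral theorem gives (3.5). ∎

### 3.2 Attainability and optimality

**Theorem 2.** *Suppose $M>\max_{p\in\mathcal T}\|p\|_{H^m}$, and let $N$ be large. All constants and thresholds below are independent of $N$ and $T$.*

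*(a) There is a network with one hidden layer of at most $C(1+T)N^\kappa$ sine neurons, followed by (2.1), with $\mathcal L_N\le C_sN^{-s}$ for every $s$. The exponent $\kappa$ depends only on the equation. Every admissible output with no larger loss satisfies $\operatorname{Err}\le C_s(1+T)N^{-s}$ for every $s$.*

*(b) If $u_0$ is nonconstant, $T\ge1$ and $0<\varepsilon\le c/T$, then some admissible output satisfies $\mathcal L_N\le C\varepsilon^2+\tau_N^2$ and $\operatorname{Err}\ge c\varepsilon T$.*

*Proof.* Let $f_j(t)$ be an orthonormal eigenbasis transported along $u$. It solves both equations of (1.1).

(a) For $j\in J_N$, the space–time derivatives of order $l$ of $u$ and $f_j$ are bounded by $C_lN^{q(1+l)}$, uniformly in time, for some $q$ depending only on the equation. Multiply these functions by a cutoff that equals one on $[0,T]$, is supported in $(-1,T+1)$, and has derivative bounds independent of $T$. Extend them with period $T+2$.

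Now convolve with $\Lambda^2\varphi(\Lambda x,\Lambda t)$, where $\Lambda=N^{q+1}$. Here $\varphi$ is a real Schwartz function whose Fourier transform has compact support and equals one near zero. The results are trigonometric polynomials sharing $O((1+T)\Lambda^2)$ frequencies. They are therefore outputs of a sine layer of the stated size, with $\kappa=2q+2$.

By Taylor's formula, the approximation error in $C^l$ is at most
$$C_{l,s}\Lambda^{-s}N^{q(1+l+s)}=C_{l,s}N^{q(1+l)-s}\qquad\text{for every }s.$$
Hence $\Gamma-I$ and $\partial_t\Gamma$ are $O(N^{-s})$ for every $s$, and the rescaling of $\tilde v$ is inactive. Take $\mu_j=\lambda_j$. The loss has $O(N)$ terms, whose coefficients are polynomially bounded in $N$, so it is $O(N^{-s})$ for every $s$. The last assertion follows from (3.3).

(b) Translations preserve $\mathcal T$ and commute with the flow. By (3.1), for small $|h|$ and all $t$,
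$$\|u(\cdot+h,t)-u(\cdot,t)\|\ge C^{-1}\|u_0(\cdot+h)-u_0\|\ge c|h| . \tag{3.11}$$
Take $v=u(x+\varepsilon t,t)$, $\psi_j=f_j(x+\varepsilon t,t)$ and $\mu_j=\lambda_j$. Then $\rho_*=0$, $R_j=0$ and $\|S_j\|=\varepsilon\|\partial_xf_j\|\le C\varepsilon\nu_j$. This bounds the loss, and (3.11) bounds the error from below. ∎

Choosing $N$ with $\tau_N\le\varepsilon$ in (b) shows that the factor $T$ in (3.3) cannot be replaced by $o(T)$.

### 3.3 Comparison with LPNN-v1, LPNN-v2 and PINN

In [1] the data loss involves only the potential, and the spectral function has free initial and boundary values. The Lax residual is linear and homogeneous in that function. Setting its output weights and biases to zero removes the residual for every potential and spectral parameter. Thus every potential that fits the data is a global minimizer of LPNN-v1, whatever its interior values. This applies to all eight equations in [1].

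The PINN loss for the periodic problem is
$$\mathcal L_P=\|v(0)-u_0\|^2+\frac1T\int_0^T\|\text{PDE residual of }v\|^2\,dt .$$
For the three equations below, the LPNN-v2 loss with zero spectral function is at most a constant times $\mathcal L_P$. So the following lower bounds apply to both models. They pass from smooth functions to networks by approximation with derivatives [25]. Throughout, $T\ge1$ and $\varepsilon T^2$ is sufficiently small.

**• Case 1: KdV equation.** For $u_t+6uu_x+u_{xxx}=0$, take (H) with
$$a=4\lambda-2u,\qquad b=u_x,\qquad m=1 .$$
For any nonconstant $u_0$, the function $v=u(x-3\varepsilon t^2,t)+\varepsilon t$ has the correct initial value and PDE residual exactly $\varepsilon$. By (3.11),
$$\operatorname{Err}\ge cT^2\sqrt{\mathcal L_P}. \tag{3.12}$$

This example changes the mean. However, (3.12) persists for suitable data even if the mean and any $d$ prescribed KdV integrals are conserved exactly.

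To see this, consider zero-mean potentials with exactly the first $d+1$ gaps open, in action–angle variables $(I,\theta)$. The integrals depend only on $I\in(0,\infty)^{d+1}$. The frequency map $\omega(I)$ has invertible derivative for small $I$, because its derivative at zero is a nonzero multiple of the identity [23].

Choose a small $I^0$ near which the differential of the $d$ integrals has constant rank. Their level set contains a smooth curve $I(s)$ with $I(0)=I^0$ and $I'(0)\ne0$. Let $v(t)$ have coordinates
$$I(\varepsilon t),\qquad \theta(t)=\int_0^t\omega(I(\varepsilon s))\,ds ,$$
and put $u_0=v(0)$. Then $v$ conserves the prescribed integrals and has PDE residual $O(\varepsilon)$. Its angles differ from those of $u$ by
$$\tfrac12\varepsilon t^2D\omega(I^0)I'(0)+O(\varepsilon^2t^3).$$
The coordinates are bi-Lipschitz near the torus, so (3.12) follows.

**• Case 2: Defocusing NLS equation.** For $iu_t+u_{xx}-2|u|^2u=0$, take (Z) with
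$$a=-2\lambda^2-|u|^2,\qquad b=u_x+2i\lambda u,\qquad m=1 .$$
For $u_0=1$, the function
$$v=(1+\varepsilon t)\exp\Big(-2i\int_0^t(1+\varepsilon s)^2ds\Big)$$
has residual of modulus $\varepsilon$ and phase error $2\varepsilon t^2+O(\varepsilon^2t^3)$. So (3.12) holds.

**• Case 3: Defocusing modified KdV equation.** For $u_t+u_{xxx}-6|u|^2u_x=0$, take (Z) with $m=2$ and
$$a=4\lambda^3+2\lambda|u|^2+2\operatorname{Im}(\bar uu_x),\qquad b=-4i\lambda^2u-2\lambda u_x+iu_{xx}-2i|u|^2u .$$
Real data give the real equation, so Theorem 1 covers it too. For $u_0=e^{2ix}$, take $v=(1+\varepsilon t)e^{i(2x+\theta(t))}$ with $\theta(0)=0$ and $\theta'=8+12(1+\varepsilon t)^2$. The residual has modulus $\varepsilon$ and the phase error is $12\varepsilon t^2+O(\varepsilon^2t^3)$. Again (3.12) holds.

**Table 1.** Guarantees provided by the losses in Cases 1–3.

| Model | Uses the PDE residual | Worst-case amplification of $\sqrt{\text{loss}}$ | Controls spectral data |
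|---|---|---|---|
| PINN | yes | at least $cT^2$ | not learned |
| LPNN-v1 | no | unbounded for every $T$ | no |
| LPNN-v2 | yes | at least $cT^2$ | no |
| O-LPNN | no | of order $T$, up to the term $\tau_N$ | yes |

## 4. Conclusions

With an orthonormal family of spectral functions and a penalty on unresolved Fourier modes, the linear Lax equations suffice to control the solution of the nonlinear problem. The bound holds for two entire hierarchies and all smooth periodic data, and its growth in time is optimal. In the three cases examined, it is better by a factor $T$ than any possible bound in terms of the PINN or LPNN-v2 loss.

The theorems concern the integral loss (2.2). They do not estimate quadrature error or show that a particular optimizer reaches a small loss. The constant $C$ depends on the maps in (F1) and (F2) and has not been computed. The proof uses self-adjointness and periodicity, so it does not cover the focusing, Camassa–Holm or two-dimensional examples of [1], or the boundary conditions used there. No numerical experiments were performed.
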